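\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[Transversality and typical points]{Transversality and typical
points in families of expanding interval mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_a$ be a family of piecewise expanding interval mappings and let
$X(a)$ be a point depending smoothly on $a$. We prove that $X(a)$ is
typical for an ergodic absolutely continuous invariant measure of
$T_a$ at almost every transversal parameter, with no further
assumption on the dynamics, and that the law of the iterated logarithm
holds. In real analytic families, transversality is automatic outside
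a set of Hausdorff dimension zero, except where $X$ is the
continuation of a single orbit.
\end{abstract}

\maketitle

\section{Introduction}

A point $x$ is called typical for $(T,\mu)$ if
$\frac1n\sum_{j<n}\delta_{T^j(x)}$ tends weakly to $\mu$. A piecewise
expanding interval mapping has finitely many ergodic absolutely
continuous invariant probability measures (acips), and almost every
point is typical for one of them. Given a family $T_a$ and a point
$X(a)$, we ask whether the same holds for $X(a)$ at almost every
parameter.

For several families with constant slope this was shown by Schmeling
\cite{schmeling}, Bruin \cite{bruin}, and Faller and Pfister
\cite{fp}. The general results assume transversality, which means that
the derivatives of the orbit with respect to the parameter and to the
initial point are comparable, and each of them needs something more.
Schnellmann \cite{s1} requires the symbolic dynamics to increase with
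the parameter. In \cite{s2} he uses instead a bound on a sum over
parameter cylinders, his condition (III). With mixing and a uniform
Lasota--Yorke inequality, this also gives him an almost sure
invariance principle. Persson \cite{persson} requires a covering
property, and that the images of all branches of some iterate contain
a common, sufficiently long interval. For mixing unimodal mappings
with slopes above $\sqrt2$, Contreras and P\'erez \cite{cp} deduce
from \cite{s2} the law of the iterated logarithm for the turning point
at almost every transversal parameter.

We show that transversality alone gives both typicality and the law of
the iterated logarithm, and that it is needed only at the parameter in
question. The acip need not be unique or mixing, and it need not
depend continuously on $a$. We then remove transversality as well for
analytic families, up to an unavoidable degenerate case. We do not
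prove an invariance principle in this generality.

\section{Statement of the Results}

Let $I$ be an open interval and let $T_a\colon[0,1]\to[0,1]$ for
$a\in I$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
There are locally Lipschitz functions $0=b_0<b_1<\dots<b_p=1$ on $I$,
and $C^1$ functions $f_1,\dots,f_p$, with $f_i$ defined in a
neighbourhood of $\{(a,x): b_{i-1}(a)\le x\le b_i(a)\}$, such that
\[
T_a(x)=f_i(a,x)\qquad\text{for }x\in D_i(a)=[b_{i-1}(a),b_i(a)).
\]
(The point $1$ is included in $D_p(a)$.) We have $|\partial_xf_i|>1$,
and $\partial_xf_i$ is locally $\alpha$-H\"older in $(a,x)$ for some
$0<\alpha\le1$. The function $X\colon I\to[0,1]$ is $C^1$.
\end{assumption}

The itinerary of $x$ under $T_a$ is the sequence $w=w_0w_1\ldots$ with
$T_a^j(x)\in D_{w_j}(a)$. Let $w(a)$ be the itinerary of $X(a)$ and
put $\xi_j(a)=T_a^j(X(a))$. With $w=w(a)$, and derivatives taken along
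the branches given by $w$, define
\[
J(a)=X'(a)+\sum_{j=0}^\infty
\frac{\partial_af_{w_j}(a,\xi_j(a))}{(T_a^{j+1})'(X(a))}.
\]
We call $a$ \emph{transversal} if $J(a)\ne0$; compare \cite{bs}. If
the orbit avoids the partition points, then $J(a)$ is the limit of
$\xi_j'(a)/(T_a^j)'(X(a))$.

\begin{theorem}\label{the:typical}
For Lebesgue almost every transversal $a$, there is an ergodic acip
$\mu_a$ of $T_a$ such that $X(a)$ is typical for $(T_a,\mu_a)$.
\end{theorem}

Assumption~2 of \cite{persson} makes all but countably many parameters
transversal, by the lemma of Schnellmann quoted there. Hence Theorem~1
of \cite{persson} holds without its Assumptions~5 and~6, on covering
and large images. The next result gives the exact rate of convergence.

\begin{theorem}\label{the:lil}
Let $\varphi\colon[0,1]\to\mathbb R$ be H\"older continuous. For
almost every transversal $a$,
\[
\limsup_{n\to\infty}\frac1{\sqrt{2n\log\log n}}
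\sum_{j<n}\bigl(\varphi(\xi_j(a))-\mu_a(\varphi)\bigr)=\sigma(a),
\]
where $\sigma(a)\ge0$ is given by
$\sigma(a)^2=\lim\frac1n\int\bigl(\sum_{j<n}\varphi\circ
T_a^j-n\mu_a(\varphi)\bigr)^2\,\mathrm d\mu_a$.
\end{theorem}

It remains to understand the parameters that are not transversal. Fix
$a$ and let $w=w(a)$. For $t$ near $a$ there is a unique sequence
$x_j(t)$, uniformly close to $\xi_j(a)$, with
$x_{j+1}(t)=f_{w_j}(t,x_j(t))$. It satisfies
$|x_j(t)-\xi_j(a)|\le C|t-a|$, see Section~\ref{sec:branches}. We call
$Y_a(t)=x_0(t)$ the \emph{continuation} of $X(a)$. The function
$X-Y_a$ vanishes at $a$, and its derivative there is $J(a)$. Borrowing
a word from complex dynamics, we call $a$ \emph{passive} if $X=Y_a$
near $a$.

\begin{theorem}\label{the:analytic}
If $X$ and the $f_i$ are $C^\infty$, then the set of $a$ at which
$X-Y_a$ has a zero of finite order at least two has Hausdorff
dimension zero.

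If $X$ and the $f_i$ are real analytic, then outside a set of
Hausdorff dimension zero every parameter is transversal or passive. In
particular, the conclusions of Theorems~\ref{the:typical}
and~\ref{the:lil} then hold for almost every parameter that is not
passive.
\end{theorem}

Passive parameters have to be excluded. Let $T_a(x)=2x+a \bmod 1$ and
$X(a)=z-a$, where $0<a<z<1$. Then $\xi_j(a)=2^jz-a\bmod1$, every
parameter is passive, and $X(a)$ is typical if and only if $z$ is
normal in base two. Also, the null set in Theorem~\ref{the:typical}
can have dimension one, as it does for $T_a(x)=2x\bmod 1$ and
$X(a)=a$.

\section{Examples}

Let $0=c_0<c_1<\cdots$ tend to infinity. Let
$T\colon[0,\infty)\to[0,1]$ agree on each $[c_{i-1},c_i)$ with a
function that is $C^{1+\alpha}$ near $[c_{i-1},c_i]$, and suppose that
$|T'|\ge\lambda_0>0$. The family $T_a(x)=T(ax)$, $a>1/\lambda_0$,
satisfies Assumption~\ref{ass} away from the parameters $c_i$.

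\begin{corollary}
Let $X\colon(1/\lambda_0,\infty)\to(0,1]$ be $C^1$. Then $X(a)$ is
typical for an ergodic acip of $T_a$ for almost every $a>1/\lambda_0$
in each of the following cases.
\begin{itemize}
\item[i)] The branches of $T$ are increasing and $X'\ge0$.
\item[ii)] The branches of $T$ are affine, with slopes of any signs,
and $X$ is constant.
\end{itemize}
\end{corollary}

Case i) was proved in \cite{s1} when $T(c_i)=0$ for all $i$, and in
\cite{persson} under the assumptions on covering and large images.

\begin{proof}
In case i),
$J(a)=X'(a)+a^{-1}\sum_{j\ge0}\xi_j(a)/(T_a^j)'(X(a))>0$, so
Theorem~\ref{the:typical} applies. In case ii), write the branches of
$T$ as $y\mapsto s_iy+d_i$. Then
\[
Y_a(t)=-\sum_{j=0}^\infty\frac{d_{w_j}}{s_{w_0}\cdots s_{w_j}t^{j+1}}.
\]
This series is analytic for $t>1/\lambda_0$ and tends to $0$ as
$t\to\infty$, so it is not a positive constant on any interval. Hence
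no parameter is passive, and Theorem~\ref{the:analytic} applies.
\end{proof}

For the turning point of a unimodal mapping, passivity can be read off
from the kneading sequence. This gives an analogue of a theorem of
Avila and Moreira \cite{am} on analytic families with a quadratic
critical point.

\begin{corollary}
Suppose that $p=2$, that each $T_a$ is continuous, and that $f_1$,
$f_2$ and $c=b_1$ are real analytic. Let $X(a)=T_a(c(a))$. For almost
every $a$, either $c(a)$ is typical for an ergodic acip of $T_a$, or
$w(t)=w(a)$ for all but countably many $t$ near $a$.
\end{corollary}

\begin{proof}
Periodicity of $c$ with a given itinerary is an analytic equation in
the parameter. So, with countably many exceptions, $w$ is constant
near any $a$ for which $c(a)$ is periodic. By
Theorem~\ref{the:analytic} it remains to consider a passive $a$ for
which $c(a)$ is not periodic.

Write $\xi_j=\xi_j(a)$ and $w=w(a)$, and let
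$1<\lambda\le|\partial_xf_i|\le\Lambda$ locally. Choose $n$ with
$\lambda^n>2$, and $\varepsilon>0$ with
$|\xi_i-c(a)|>\Lambda^n\varepsilon$ for $i<n$. Take $t$ so close to
$a$ that $c$ and all $x_j$ have moved by less than $\varepsilon/2$.
Call $j$ wrong if $(x_j(t)-c(t))(\xi_j-c(a))<0$. Suppose that there
are wrong indices, and let $M>0$ be the supremum of $|x_j(t)-c(t)|$
over them.

Let $j$ be wrong, so that $|\xi_j-c(a)|<\varepsilon$. Since
$\xi_{j+1}\ne\xi_0$, there is a least $i\ge0$ with $w_{j+1+i}\ne w_i$.
Then $c(a)$ lies between $\xi_i$ and $\xi_{j+1+i}$, which forces
$i\ge n$. By passivity $x_0(t)=f_{w_j}(t,c(t))$. Hence $x_i(t)$ and
$x_{j+1+i}(t)$ are in the opposite order to $\xi_i$ and $\xi_{j+1+i}$,
and their distance is at least $\lambda^n|x_j(t)-c(t)|$. Comparing
each of them with $c(t)$, we see that this distance is at most $2M$.
Thus $\lambda^nM\le2M$, a contradiction.

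So no index is wrong. The analytic functions $x_j-c$ do not vanish at
$a$, and $w(t)=w$ outside their countably many zeros.
\end{proof}

\section{Outline of the proof}

As in Benedicks and Carleson \cite{bc} and in \cite{s1,s2,persson}, we
compare the parameter space with the phase space of one mapping $T_a$.
The difficulty is that nearby parameters produce itineraries that
$T_a$ does not have. Persson's idea was to enlarge $T_a$ so that it
has them all. We also enlarge, but we let the cylinders of an iterate
overlap by a small amount, so that the result is no longer a mapping.
This needs no assumption on the images. A growth lemma of the kind
used for billiards \cite{cm} shows that the overlaps cost little.

The constants in that lemma are not uniform in $a$. We therefore cut
the parameter space into countably many sets on which they are, and
compare only parameters from the same set. Since we need only upper
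bounds for outer measure, these sets can be arbitrary. On each of them
we obtain a form of Schnellmann's condition (III), namely
\eqref{eq:sum}.

The outcome is Proposition~\ref{pro:main}: almost surely, a very long
piece of the orbit of $X(a)$ follows an orbit of a nearby mapping that
starts outside any prescribed small set. Theorems~\ref{the:typical}
and~\ref{the:lil} then follow from estimates for a single mapping.
Theorem~\ref{the:analytic} is proved in Section~\ref{sec:analytic}, by
showing that nearby tangencies have very few itineraries.

\section{Some preparations: On overlapping cylinders}

\subsection{Inverse branches}\label{sec:branches}

All statements are local, so we replace $I$ by a small compact
interval around a given parameter $a_*$. Let $\chi_i$ be a smooth
cut-off function, equal to $1$ near $\overline{D_i(a_*)}$ and
supported in a slightly larger interval. Let $F_i$ be an expanding
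diffeomorphism of $\mathbb R$ that equals $f_i(a_*,\cdot)$ on this
interval, is equally smooth, and is affine near $\pm\infty$. Replace
$f_i$ by $F_i+\chi_i\cdot(f_i-F_i)$. If $I$ is small, this does not
change $f_i$ near the domain of the branch, and on $I\times\mathbb R$
we have
\[
1<\lambda\le|\partial_xf_i|\le\Lambda,
\]
with $\partial_xf_i$ uniformly $\alpha$-H\"older and $\partial_af_i$
bounded.

For a word $u=u_0\ldots u_{n-1}$ of length $|u|=n$, let
$f_{u,a}=f_{u_{n-1}}(a,\cdot)\circ\dots\circ f_{u_0}(a,\cdot)$ and let
$g_{u,a}$ be its inverse. Fix a compact interval $R\supset[-1,2]$ that
is mapped into itself by all $g_{u,a}$, and put
\[
\rho_a(u)=\max_R|g_{u,a}'|.
\]
Then $\rho_a(u)\le\lambda^{-|u|}$ and
$\rho_a(uv)\le\rho_a(u)\rho_a(v)$. The chain rule gives
$|\partial_ag_{u,a}|\le L$, where $L=\sup|\partial_af_i|/(\lambda-1)$.
So if two points of $R$ are pulled back $j$ times along the same word,
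with parameters $a$ and $a'$, their distance becomes at most
$\lambda^{-j}|R|+L|a-a'|$. Summing the resulting H\"older estimates
for $\log|\partial_xf_i|$, we get a constant $C_0$ such that
\begin{equation}\label{eq:dist}
\rho_{a'}(u)\le C_0\min_R|g_{u,a}'|
\qquad\text{if } |u|\,|a-a'|^\alpha\le1 .
\end{equation}
In the same way, the $\alpha$-H\"older norm of $g_{u,a}'$ on $R$ is at
most $C\rho_a(u)$.

Let $\tau$ be the shift on $\Sigma=\{1,\dots,p\}^{\mathbb N}$. For any
$w\in\Sigma$ put
\[
\pi_a(w)=\lim_{n\to\infty}g_{w_0\ldots w_{n-1},a}(0)\in R,\qquad
G(a,w)=X(a)-\pi_a(w).
\]
The points $x_j=\pi_a(\tau^jw)$ form the only bounded sequence with
$x_{j+1}=f_{w_j}(a,x_j)$. In particular
$\xi_j(a)=\pi_a(\tau^jw(a))$ and $Y_a(t)=\pi_t(w(a))$. The derivatives
in $a$ converge uniformly, and
\[
\partial_a\pi_a(w)=-\sum_{j=0}^\infty
\frac{\partial_af_{w_j}(a,x_j)}{\prod_{i\le j}\partial_xf_{w_i}(a,x_i)}.
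\]
Hence $|\partial_a\pi_a|\le L$, the function $\partial_aG$ is
continuous on $I\times\Sigma$, and
\[
G(a,w(a))=0,\qquad (\partial_aG)(a,w(a))=J(a).
\]

\subsection{Regular sets of parameters}

Fix an integer $K$ with $\lambda^K\ge6$, and call the words of length
$K$ \emph{blocks}. The cylinder $[u]_a$ is the set of points of
$[0,1]$ whose itinerary under $T_a$ begins with $u$. If not empty, it
is an interval, possibly a single point.

We call $A\subset I$ \emph{regular} if the following two conditions
hold.
\begin{itemize}
\item The set $\mathscr A$ of blocks $u$ with $[u]_a\neq\emptyset$ is
the same for all $a\in A$.
\item There is an $\eta\in(0,\Lambda^{-K}]$ such that, for $a\in A$,
each closed interval of length $\eta$ meets $\overline{[u]_a}$ for at
most three $u\in\mathscr A$.
\end{itemize}
For a single $a$, the second condition holds once $\eta$ is less than
all distances between distinct endpoints of these cylinders. Hence $I$
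is a countable union of regular sets. Constants denoted by $C$ may
depend on the regular set under consideration.

\begin{lemma}\label{lem:near}
Let $A$ be regular. There is a constant $C_1$ such that for
$a,a'\in A$ and $j\ge0$,
\[
|\pi_a(w(a'))-X(a)|\le C_1|a-a'|,\qquad
\dist\bigl(\pi_a(\tau^jw(a')),[u]_a\bigr)\le C_1|a-a'|,
\]
where $u\in\mathscr A$ is the first block of $\tau^jw(a')$.
\end{lemma}

\begin{proof}
The point $\pi_a(\tau^jw(a'))$ is within $L|a-a'|$ of
$\xi_j(a')\in[u]_{a'}$. For $j=0$ this gives the first inequality. The
cylinder $[u]_a$ is the intersection of the intervals
$g_{u_0\ldots u_{i-1},a}(D_{u_i}(a))$, $0\le i<K$, whose endpoints are
Lipschitz in $a$. For $a\in A$ it is not empty, so its endpoints are
the largest left endpoint and the smallest right endpoint of these
intervals. They are therefore Lipschitz on $A$, which gives the second
inequality.
\end{proof}

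\subsection{The cost of overlaps}

Let $A$ be regular, $a\in A$ and $0\le\delta\le\eta/4$. For
$u\in\mathscr A$, let $\Delta(u)$ be the closed $\delta$-neighbourhood
of $[u]_a$. For a closed interval $U\subset R$ and a sequence of
blocks $v=v_1\ldots v_n\in\mathscr A^n$, define the interval
\[
U_v=\{\,x\in U: f_{v_1\ldots v_{j-1},a}(x)\in\Delta(v_j)
\text{ for }1\le j\le n\,\}.
\]

\begin{lemma}\label{lem:growth}
Let $n\ge1$ and $n\delta\le1$. With $C$ independent of $a$, $\delta$,
$n$ and $U$,
\begin{equation}\label{eq:growth}
\sum_{v\in\mathscr A^n,\ U_v\ne\emptyset}\rho_a(v)
\le2^{-n}+C(|U|+\delta).
\end{equation}
If $U=[-\delta,1+\delta]$, then for every $W\subset\mathscr A^n$,
\begin{equation}\label{eq:growth2}
\sum_{\substack{v\in W,\ v'\in\mathscr A^n\\U_{vv'}\ne\emptyset}}
\rho_a(vv')\le C\Bigl(\sum_{v\in W}|[v]_a|+n\delta+2^{-n}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We drop $a$ from the notation. Let $Z_j=\sum\rho(v)$ and
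$M_j=\sum|U_v|$, both sums being over $v\in\mathscr A^j$ with
$U_v\ne\emptyset$. Thus $Z_0=1$ and $M_0=|U|$. Put $H_v=f_v(U_v)$.
Since $\Lambda^K\delta\le1$ we have $H_v\subset R$, so that
$\rho(v)|H_v|\le C_0|U_v|$ by \eqref{eq:dist}. For a block $u$ we have
$U_{vu}=g_v(H_v\cap\Delta(u))$.

We can cover $H_v$ by at most $1+2|H_v|/\eta$ intervals of length
$\eta/2$, and each of them meets at most three of the $\Delta(u)$.
Since $\rho(vu)\le\rho(v)/6$, we get
\begin{equation}\label{eq:Z}
Z_{j+1}\le\tfrac12Z_j+C_0\eta^{-1}M_j.
\end{equation}
The cylinders $[u]$ are disjoint and
$|\Delta(u)\setminus[u]|=2\delta$, so
\begin{equation}\label{eq:M}
M_{j+1}\le M_j+2p^K\delta Z_j.
\end{equation}
By \eqref{eq:Z}, $\sum_{i<j}Z_i\le2+C\sum_{i<j}M_i$. With \eqref{eq:M}
this gives
\[
M_j\le|U|+C\delta+C\delta\sum_{i<j}M_i.
\]
By induction $M_j\le(|U|+C\delta)(1+C\delta)^j$, which is at most a
constant times $|U|+\delta$ for $j\le n$. Now \eqref{eq:growth}
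follows from \eqref{eq:Z}.

Let $U=[-\delta,1+\delta]$. Then $Z_j\le C$ for $j\le n$, and
$M_n\le1+Cn\delta$ by \eqref{eq:M}. We have $[v]\subset U_v$, and the
cylinders $[v]$, $v\in\mathscr A^n$, have total length one. Hence
\[
\sum_{v\in W}|U_v|\le\sum_{v\in W}|[v]|+Cn\delta.
\]
For each $v$ with $U_v\neq\emptyset$, we apply \eqref{eq:growth} with
$H_v$ in place of $U$ and obtain
\[
\sum_{v':\,U_{vv'}\ne\emptyset}\rho(vv')
\le\rho(v)\bigl(2^{-n}+C(|H_v|+\delta)\bigr)
\le C|U_v|+C(2^{-n}+\delta)\rho(v).
\]
Summing over $v\in W$ proves \eqref{eq:growth2}.
\end{proof}

\section{Proof of Theorems~\ref{the:typical} and~\ref{the:lil}}

\subsection{Estimates for a single mapping}

In this subsection $T=T_a$ is fixed and all constants may depend on
$a$. The letter $\theta$ denotes constants in $(0,1)$.

Let $\varphi$ be $\beta$-H\"older, where we may assume
$\beta\le\alpha$, and let $\mathscr B$ be Keller's space of functions
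of generalised bounded variation with exponent $\beta$
\cite{keller,saussol}. It is a Banach algebra whose elements have
bounded, Riemann integrable representatives. A $\beta$-H\"older
function multiplied by the indicator of an interval has norm at most a
fixed constant times its H\"older norm.

We use the spectral decomposition of the transfer operator
$\mathscr L$ of $T$, from \cite[Section~3]{keller}. There are an
integer $r$, which we take to be a multiple of $K$, and finitely many
mutually singular probability measures $\nu_i$ with densities
$h_i\in\mathscr B$, permuted by $T$ and fixed by $T^r$, such that
\begin{equation}\label{eq:gap}
\|\mathscr L^{rn}\psi-\Pi\psi\|\le C\theta^n\|\psi\|,
\qquad\psi\in\mathscr B,
\end{equation}
where $\Pi$ is a bounded projection onto the span of the $h_i$. The
ergodic acips are the averages of the $\nu_i$ over the cycles of the
permutation. If $\psi$ vanishes wherever $h_i$ does, then
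$\Pi\psi=h_i\int\psi$. Being Riemann integrable, each $h_i$ is
positive on some interval.

Taking $\psi=1$ in \eqref{eq:gap}, we get for Borel sets $E$
\begin{equation}\label{eq:leb}
|T^{-n}E|\le C\sum_\mu\mu(E)+C\theta^n,
\end{equation}
where the sum is over the ergodic acips.

Fix an ergodic acip $\mu$ and let $\nu$ be any $\nu_i$ in its cycle.
Put
\[
S_n=\sum_{j<n}\varphi\circ T^j-n\mu(\varphi),\qquad
\ell(n)=\sqrt{2n\log\log n}.
\]
Up to a bounded error, $S_n$ is a Birkhoff sum under $T^r$ of the
function $S_r\in\mathscr B$, which has $\nu$-mean zero. We use two
standard consequences of the spectral gap \eqref{eq:gap}, the variance
estimate and the Berry--Esseen theorem \cite{hh,re}. The limit
$\sigma^2=\lim\frac1n\int S_n^2\,\mathrm d\nu$ exists. It is the same
for all $\nu$ in the cycle, because $S_n\circ T-S_n$ is bounded.
Uniformly in $m$,
\begin{equation}\label{eq:var}
\int(S_{m+n}-S_m)^2\,\mathrm d\nu\le C(1+n\sigma^2),
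\end{equation}
and if $\sigma>0$ then, with $\Phi$ the normal distribution function,
\begin{equation}\label{eq:be}
\sup_t\bigl|\nu(S_{m+n}-S_m\le t\sigma\sqrt n)-\Phi(t)\bigr|
\le Cn^{-1/2}.
\end{equation}

We also need that, if $E$ is a union of cylinders of length $n$ and
$F$ is a Borel set, then
\begin{equation}\label{eq:mix}
|\nu(E\cap T^{-n-g}F)-\nu(E)\nu(T^{-n-g}F)|\le C\theta^g ;
\end{equation}
compare \cite{hk}. To see this, we may assume that $r$ divides $n$ and
$g$. Let $V$ be an interval on which the density of $\nu$ is positive,
and let
$\psi_j=|V|^{-1}\mathscr L^{jr+n}(1_{V\cap T^{-jr}E})$. Then
$|V|\psi_j$ is a sum of functions $|g_{v,a}'|$ restricted to
intervals, over distinct words $v$ of length $jr+n$ with non-empty
cylinders. By \eqref{eq:growth} with $\delta=0$, we have
$\|\psi_j\|\le C$. Hence
$\int_F\mathscr L^g\psi_j=\nu(F)\int\psi_j+O(\theta^g)$, and letting
$j\to\infty$ gives \eqref{eq:mix}.

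The next lemma is a quantitative form of the classical proof of the
law of the iterated logarithm.

\begin{lemma}\label{lem:lil}
Let $0<\varepsilon<1$. Then
\[
\mu\Bigl(\max_{n\le N}|S_n|>(\sigma+\varepsilon)\ell(N)\Bigr)
=O\bigl((\log N)^{-1-\varepsilon/(1+\sigma)}\bigr).
\]
If $\sigma>\varepsilon$ and $q\ge4\sigma/\varepsilon$ is an integer,
then
\[
\mu\bigl(S_{q^j}-S_{q^{j-1}}\le(\sigma-\varepsilon)\ell(q^j)
\text{ for all }k<j\le2k\bigr)=O(k^{-2}).
\]
\end{lemma}

\begin{proof}
It suffices to prove the estimates for each $\nu$. Note that the
oscillation of $S_n$ on cylinders of length $n$ is uniformly bounded.

Let $E_n$ be the union of the cylinders of length $n$ on which
$\sup|S_n|>(\sigma+\varepsilon)\ell(N)$, with $E_1,\dots,E_{n-1}$
removed. Let $g=\lceil\sqrt N\rceil$. Put
$F_n=\{|S_N-S_{n+g}|\le B\sqrt N\}$ if $n+g<N$, and $F_n=[0,1]$
otherwise. By \eqref{eq:var} we can fix $B$ so that
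$\nu(F_n)\ge\frac12$. For large $N$ we have
$|S_N|>(\sigma+\varepsilon/2)\ell(N)$ on $E_n\cap F_n$. So
\eqref{eq:mix} gives
\[
\frac12\sum_{n\le N}\nu(E_n)
\le\nu\bigl(|S_N|>(\sigma+\varepsilon/2)\ell(N)\bigr)+CN\theta^g.
\]
The right hand side is $O((\log N)^{-1-\varepsilon/\sigma})$ by
\eqref{eq:be} if $\sigma>0$, and $O(1/N)$ by \eqref{eq:var} if
$\sigma=0$. This proves the first estimate.

For the second, put $\gamma=\varepsilon/(2\sigma)$. For $k<j\le2k$,
the window of times $[q^{j-1}+k,q^j)$ has length at least
$(1-2/q)q^j\ge(1-\gamma)q^j$. Let $B_j$ be the set of points that have
the same symbols in this window as some point where
\[
S_{q^j}-S_{q^{j-1}+k}>(1-\gamma)\sigma\ell(q^j).
\]
For large $k$ we have
$S_{q^j}-S_{q^{j-1}}>(\sigma-\varepsilon)\ell(q^j)$ on $B_j$, and by
\eqref{eq:be},
\[
\nu(B_j)\ge1-\Phi\Bigl(\sqrt{2(1-\gamma)\log\log q^j}\Bigr)-Cq^{-j/2}
\ge k^{-1+\gamma/2}.
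\]
The windows are separated by gaps of length $k$. Repeated use of
\eqref{eq:mix} shows that the complement of $\bigcup B_j$ has measure
at most $\exp(-k^{\gamma/2})+Ck\theta^k$.
\end{proof}

\subsection{From parameters to points}

Both theorems follow from the next statement, which is proved in
Section~\ref{sec:main}. It requires no measurability in $a$.

\begin{proposition}\label{pro:main}
Let $P$ be a set of transversal parameters and let $r_k>0$ be
summable. For $a\in P$ and $k\ge1$, let $E_k(a)\subset[0,1]$ be a
Borel set. Suppose that $\mu(E_k(a))=O(r_k)$ for every ergodic acip
$\mu$ of $T_a$, with a constant that may depend on $a$.

Then for almost every $a\in P$ and all large $k$, there are $a_k\in P$
and $y_k\in[0,1]\setminus E_k(a_k)$ such that, for every H\"older
function $\varphi$,
\begin{equation}\label{eq:shadow}
\max_{n\le k!}\,\Bigl|\sum_{j<n}\varphi(\xi_j(a))
-\sum_{j<n}\varphi(T_{a_k}^j(y_k))\Bigr|=O(k^2).
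\end{equation}
\end{proposition}

\subsection{Typicality}

We prove Theorem~\ref{the:typical}. Let
$\varphi=(\varphi_1,\dots,\varphi_d)$ be Lipschitz with
$|\varphi|\le1$ in the maximum norm. Let $\Gamma(a)\subset\mathbb R^d$
be the finite set of integrals of $\varphi$ with respect to the
ergodic acips of $T_a$. Fix $\varepsilon>0$ and put
$N_k=\lceil(1+\varepsilon)^k\rceil$. Split the transversal parameters
into countably many sets $P$, on each of which the sets $\Gamma(a)$
are within Hausdorff distance $\varepsilon$ of each other.

Let $E_k(a)$ be the set where
$N_k^{-1}\sum_{j<N_k}\varphi\circ T_a^j$ is at distance more than
$\varepsilon$ from $\Gamma(a)$. By \eqref{eq:var} and Chebyshev's
inequality, Proposition~\ref{pro:main} applies with $r_k=1/N_k$.
Between the times $N_k$ and $N_{k+1}$, an average changes by at most
$2\varepsilon+o(1)$. So for almost every $a\in P$,
\[
\limsup_{n\to\infty}\,
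\dist\Bigl(\frac1n\sum_{j<n}\varphi(\xi_j(a)),\Gamma(a)\Bigr)
\le4\varepsilon.
\]

Let $\varepsilon\to0$, and let $d\to\infty$ along a sequence
$\varphi_i$ with dense span in $C([0,1])$. It follows that, for almost
every transversal $a$, every limit point of
$\frac1n\sum_{j<n}\delta_{\xi_j(a)}$ is one of the finitely many
ergodic acips of $T_a$. Consecutive terms of this sequence differ by
$O(1/n)$, so its set of limit points is connected. It is therefore a
single measure. \qed

\subsection{The iterated logarithm}

We prove Theorem~\ref{the:lil}, and may restrict to parameters for
which the conclusion of Theorem~\ref{the:typical} holds. Fix
$0<\varepsilon<1$ and let $N_k$ be as above. Split these parameters
into countably many sets $P$ with two properties: $\sigma(a)$ varies
by less than $\varepsilon$ on $P$, and there is an open interval $V$
on which the density of $\mu_a$ is almost everywhere positive for all
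$a\in P$. Choose an integer $q$ with
$\sqrt q\ge2(\sigma(a)+2)/\varepsilon$ on $P$.

Define $S_n$ using $T_a$ and $\mu_a$. Let $E_k(a)$ be the set of
points whose orbit under $T_a$ visits $V$, and at which at least one
of the following holds.
\begin{itemize}
\item[a)] $|S_n|>n^{2/3}$ for $n=q^{6k}$ or for $n=q^{6k+6}$.
\item[b)] $\max_{n\le N_k}|S_n|>(\sigma(a)+\varepsilon)\ell(N_k)$.
\item[c)] $\sigma(a)>\varepsilon$, and
$S_{q^j}-S_{q^{j-1}}\le(\sigma(a)-\varepsilon)\ell(q^j)$ for all
$k<j\le2k$.
\end{itemize}
By \eqref{eq:var} and Lemma~\ref{lem:lil},
$\mu_a(E_k(a))=O(k^{-1-c})$ with $c=\varepsilon/(1+\sup_P\sigma)$. The
other ergodic acips of $T_a$ are singular to $\mu_a$, so they give
measure zero to $V$, and hence to $E_k(a)$. Thus
Proposition~\ref{pro:main} applies. Let $a$, $a_k$ and $y_k$ be as in
its conclusion.

Apply \eqref{eq:shadow} to a non-zero Lipschitz function $\psi\ge0$
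supported in $V$. Since $X(a)$ is typical and $\mu_a(\psi)>0$, the
orbit of $y_k$ visits $V$ when $k$ is large. Hence a), b) and c) all
fail for the point $y_k$ and the parameter $a_k$.

Let $m_k$ be the average of $\varphi(\xi_j(a))$ over $j<q^{6k}$. By
\eqref{eq:shadow} and the failure of a), both $m_k$ and $m_{k+1}$ are
within $O(q^{-2k})$ of $\mu_{a_k}(\varphi)$. As
$m_k\to\mu_a(\varphi)$, summing the differences $m_{k+1}-m_k$ gives
\[
|\mu_{a_k}(\varphi)-\mu_a(\varphi)|=O(q^{-2k}).
\]
So, for $n\le q^{2k}$, the sum
$\tilde S_n=\sum_{j<n}(\varphi(\xi_j(a))-\mu_a(\varphi))$ differs by
$O(k^2)$ from the sum $S_n(y_k)$ for the parameter $a_k$.

The failure of b), used for $N_{k-1}<n\le N_k$, now gives
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}|\tilde S_n|/\ell(n)
\le(\sigma(a)+2\varepsilon)\sqrt{1+\varepsilon}.
\end{equation}
If $\sigma(a)>2\varepsilon$, the failure of c) gives infinitely many
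$j$ with
\[
\tilde S_{q^j}-\tilde S_{q^{j-1}}
\ge(\sigma(a)-2\varepsilon)\ell(q^j)-O(j^2).
\]
By \eqref{eq:upper} and the choice of $q$, we have
$|\tilde S_{q^{j-1}}|\le\varepsilon\ell(q^j)$ for large $j$. Hence
$\limsup\tilde S_n/\ell(n)\ge\sigma(a)-3\varepsilon$. Letting
$\varepsilon\to0$ along a sequence completes the proof; when
$\sigma(a)=0$, only \eqref{eq:upper} is needed. \qed

\subsection{Proof of Proposition~\ref{pro:main}}\label{sec:main}

Put $E_k'(a)=T_a^{-Kk^2}E_k(a)$. We split $P$ into countably many
regular sets $A$, each with the following two properties. First, by
\eqref{eq:leb}, we can arrange that
\begin{equation}\label{eq:uniform}
|E_k'(a)|\le C(r_k+2^{-k})\qquad\text{for all }a\in A,\ k\ge1.
\end{equation}
Second, there are an interval $I'\supset A$, a word $e$ and a number
$c>0$, such that $w(a)$ begins with $e$ for all $a\in A$, and
$|\partial_aG(t,w)|\ge c$ whenever $t\in I'$ and $w\in\Sigma$ begins
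with $e$. This can be arranged since $J\ne0$ on $P$ and $\partial_aG$
is continuous. It suffices to treat one such $A$.

For a word $v$, let $A_v$ be the set of $a\in A$ such that $w(a)$
begins with $v$. If $a,a'\in A_v$, then, since $G(a',w(a'))=0$,
\[
c|a-a'|\le|G(a,w(a'))|=|\pi_a(w(a))-\pi_a(w(a'))|\le|R|\rho_a(v).
\]
Thus
\begin{equation}\label{eq:diam}
\diam A_v\le C\rho_a(v)\qquad\text{for every }a\in A_v.
\end{equation}

Let $k$ be large, $m=k^2$ and $n=m+k!$. Let $\mathscr V$ be the set of
$v\in\mathscr A^m$ with $A_v\ne\emptyset$, and choose $a_v\in A_v$ for
each $v\in\mathscr V$. We claim that
\begin{equation}\label{eq:sum}
\sum_{v\in\mathscr V}\rho_{a_v}(v)\le C,
\end{equation}
with $C$ independent of $k$. Cover $I$ by at most $C/s$ intervals of
length $s=m^{-2/\alpha}$. Consider one that meets $A$, and fix
$a\in A$ in it. Put $\delta=C_1s$ and $U=[X(a)-\delta,X(a)+\delta]$.
If $a_v$ lies in the chosen interval, then $\pi_a(w(a_v))\in U_v$ by
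Lemma~\ref{lem:near}, and $\rho_{a_v}(v)\le C_0\rho_a(v)$ by
\eqref{eq:dist}. By \eqref{eq:growth}, these $v$ contribute at most
$C(2^{-m}+s)\le Cs$ to the sum. This proves \eqref{eq:sum}.

Now fix $v\in\mathscr V$. Let $W$ be the set of $u\in\mathscr A^n$
with $[u]_{a_v}\subset E_k'(a_v)$, including those with empty
cylinder. Call $a\in A_v$ \emph{bad} if $a\in A_{vu}$ for some
$u\in W$.

By \eqref{eq:diam}, $\diam A_v\le C6^{-m}$. We use
Lemma~\ref{lem:growth} at the parameter $a_v$, with
$\delta=C_1\diam A_v$ and $U=[-\delta,1+\delta]$. Since
$k!\,6^{-\alpha k^2}\to0$, the hypotheses of that lemma hold for large
$k$, and so does the condition in \eqref{eq:dist} for words of $m+2n$
blocks and parameters in $A_v$. Let $u,u'\in\mathscr A^n$, and suppose
that there is an $a\in A_{vuu'}$. Then
$\pi_{a_v}(\tau^{Km}w(a))\in U_{uu'}$ by Lemma~\ref{lem:near}, and by
\eqref{eq:diam} and \eqref{eq:dist},
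\[
\diam A_{vuu'}\le C\rho_{a_v}(v)\rho_{a_v}(uu').
\]
Summing over $u\in W$ and $u'$ with \eqref{eq:growth2}, we see that
the bad parameters in $A_v$ have outer measure at most
\[
C\rho_{a_v}(v)\bigl(|E_k'(a_v)|+n6^{-m}+2^{-n}\bigr).
\]
By \eqref{eq:uniform} and \eqref{eq:sum}, all the bad parameters in
$A$ have outer measure at most $C(r_k+2^{-k})$. This is summable, so
almost every $a\in A$ is bad for only finitely many $k$.

Suppose that $a\in A_{vu}$ is not bad. Put $a_k=a_v$, choose
$y\in[u]_{a_k}\setminus E_k'(a_k)$, and let $y_k=T_{a_k}^{Km}(y)$.
Then $y_k\notin E_k(a_k)$. The itinerary of $y_k$ under $T_{a_k}$
shares at least its first $k!$ symbols with $\tau^{2Km}w(a)$, so for
$j<k!$,
\[
|T_{a_k}^j(y_k)-\xi_{2Km+j}(a)|\le|R|\lambda^{j-k!}+L|a-a_k|.
\]
Since $|a-a_k|\le C6^{-k^2}$, the sum over $j<k!$ of any fixed
positive power of these distances is bounded. Shifting the time by
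$2Km$ changes a Birkhoff sum by $O(k^2)$. This proves
\eqref{eq:shadow}. \qed

\section{Proof of Theorem~\ref{the:analytic}}\label{sec:analytic}

In the smooth case, every derivative $\partial_a^iG$ is bounded on
$I\times\Sigma$. Indeed, differentiate the relation
$x_j=g_{w_j,a}(x_{j+1})$ along a finite backward orbit $i$ times. This
gives $|x_j^{(i)}|\le\lambda^{-1}|x_{j+1}^{(i)}|+C$, where $C$ depends
only on bounds for the derivatives of lower order. Induction on $i$
gives uniform bounds, and they pass to the limit $\pi_a(w)$.

Fix $d\ge2$ and let $P_d$ be the set of $a$ such that $G(\cdot,w(a))$
has a zero of order exactly $d$ at $a$. Take any large $K$ and put
$\kappa=2\log3/(K\log\lambda)$. Since $\partial_a^{d+1}G$ is bounded,
we can split $P_d$ into countably many regular sets $A$, for each of
which there is a $c>0$ with
\begin{equation}\label{eq:order}
|\partial_a^dG(t,w(a))|\ge c
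\qquad\text{for $a\in A$ and $t$ in the convex hull of $A$.}
\end{equation}

\begin{lemma}\label{lem:cover}
For all small $s$, every $A'\subset A$ of diameter at most $s$ is a
union of at most $3s^{-\kappa}$ sets of diameter at most $s^{4/3}$.
\end{lemma}

\begin{proof}
Fix $a\in A'$. For $a'\in A'$, the function $G(\cdot,w(a'))$ has a
multiple zero at $a'$, so
\begin{equation}\label{eq:square}
|X(a)-\pi_a(w(a'))|\le Cs^2.
\end{equation}
Let $v(a')$ be the shortest initial sequence of blocks of $w(a')$ with
$\rho_a(v(a'))\le s^{7/4}$. It has at most
$1+2\log(1/s)/(K\log\lambda)$ blocks. We split $A'$ according to the
word $v(a')$.

To count these words, let $v$ be a proper initial sequence of blocks
of $v(a')$, let $u$ be the next block, and put
$z=\pi_a(\tau^{|v|}w(a'))$. For small $s$, Lemma~\ref{lem:near} shows
that $z$ is within $\eta/4$ of $[u]_a$. By \eqref{eq:dist}, the image
of $[z-\eta/4,z+\eta/4]$ under $g_{v,a}$ contains all points within
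$\eta s^{7/4}/(4C_0)$ of $\pi_a(w(a'))$. By \eqref{eq:square} it
contains $X(a)$. Hence $f_{v,a}(X(a))$ is within $\eta/2$ of $[u]_a$.
This point depends only on $v$, so there are at most three choices of
$u$ for a given $v$. The number of words $v(a')$ is therefore at most
$3s^{-\kappa}$.

Suppose now that $v(a')=v(a'')=v$, and put
\[
F(t)=G(t,w(a'))-G(t,w(a''))=\pi_t(w(a''))-\pi_t(w(a')).
\]
Let $H\subset I$ be an interval of length $h=s^{1/(4d)}$ containing
$A'$. For small $s$ we have $|v|h^\alpha\le1$, so \eqref{eq:dist}
gives $|F|\le Cs^{7/4}$ on $H$. By the usual interpolation inequality
for derivatives,
\[
\sup_H|F^{(d-1)}|
\le C\Bigl(h^{1-d}\sup_H|F|+h^{6d}\sup_H|F^{(7d-1)}|\Bigr)\le Cs^{3/2}.
\]
Since $\partial_a^{d-1}G$ vanishes at $(a',w(a'))$ and at
$(a'',w(a''))$, we get from \eqref{eq:order} that
\[
c|a'-a''|\le|\partial_a^{d-1}G(a'',w(a'))|=|F^{(d-1)}(a'')|
\le Cs^{3/2}.
\]
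Hence $|a'-a''|\le s^{4/3}$ if $s$ is small.
\end{proof}

Take a small $s_0$ and put $s_{j+1}=s_j^{4/3}$. By
Lemma~\ref{lem:cover}, the set $A$ is covered by at most
\[
C\prod_{i<j}3s_i^{-\kappa}\le C3^js_j^{-3\kappa}
\]
sets of diameter at most $s_j$. As $s_j$ decays superexponentially,
$A$ has Hausdorff dimension at most $3\kappa$, and so has $P_d$.
Letting $K\to\infty$ and taking the union over $d$ proves the first
statement of Theorem~\ref{the:analytic}.

In the analytic case, the original inverse branches extend to
holomorphic contractions in complex neighbourhoods of their closed
domains. Pulling $\xi_n(a)$ back along $w(a)$ with a complex parameter
$t$, and letting $n\to\infty$, we obtain all the $x_j(t)$ as uniform
limits of holomorphic functions on one disc around $a$. In particular
$X-Y_a$ is analytic near $a$, so it has a zero of infinite order at
$a$ only if $a$ is passive. This proves the second statement. \qed

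\end{document}
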